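\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[The Hopf conjecture in low cohomogeneity]{An elementary proof of the
Hopf conjecture in low cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C20}

\begin{abstract}
  We give a short proof of a theorem of P\"uttmann and Searle: Hopf's
  conjecture on the sign of the Euler characteristic holds, in positive and
  in nonnegative curvature, whenever a compact group acts isometrically and
  the cohomogeneity exceeds the corank of the principal isotropy group by at
  most five. The proof uses no structure theory of orbit spaces and no
  Gauss-Bonnet formula. We also shorten the proof of their companion theorem
  on torus actions.
\end{abstract}

\maketitle

A closed surface of positive (nonnegative) curvature has positive
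(nonnegative) Euler characteristic. In the 1930's H.~Hopf asked whether
sectional curvature has the same effect in every even dimension. In
dimension~$4$ Milnor answered the question by determining the sign of the
Gauss-Bonnet integrand (see \cite{chern}), and in 1976 Geroch \cite{geroch}
showed that this method fails from dimension~$6$ on.

More can be said in the presence of symmetry. The homogeneous case follows
from the work of Hopf and Samelson \cite{samelson} in 1941 and of Wallach
\cite{wallach} in 1972. Podest\`a and Verdiani \cite{podesta} treated
cohomogeneity one in 1998. In 2002 P\"uttmann and Searle \cite{ps} extended
these results to Theorem~\ref{thm:main} below. They pass to the fixed point
set of a maximal torus and then quote two results: an inequality of Bredon
\cite[Theorem~IV.5.3]{bredon} from the theory of locally smooth actions, which
bounds the dimension of this set, and the Hopf conjecture in dimensions $2$
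and~$4$. Bredon's inequality later led P\"uttmann \cite{puttmann} to the
homogeneity rank of an action. His results, as reported in \cite{gp}, include
a version of the inequality at arbitrary points.

We keep the passage to the fixed point set and prove both quoted results on
the spot. For the inequality we induct over slice representations. This is a
standard device; the closest argument known to us is that of Gorodski and
Podest\`a \cite[Proposition~2]{gp} for the monotonicity of the homogeneity
rank. Our simplification is to work with a minimum over all orbits and to
remove one weight vector at a time. A shortest geodesic then does the work of
the slice theorem and the principal orbit theorem, and neither the orbit space
nor a lift of the action to a covering is needed. For the low dimensions we
use the well-known argument with harmonic $1$-forms.

Manifolds are connected and have no boundary. Groups need not be connected or
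act effectively. We use three classical facts. The first two are usually
stated for the zeros of a Killing field; take one whose flow is dense in the
torus.
\begin{itemize}
\item (Kobayashi \cite[Chapter~II]{kobayashi}) If a torus $T$ acts
  isometrically on a compact Riemannian manifold $M$, the fixed point set
  $M^T$ has finitely many components $N$. They are compact totally geodesic
  submanifolds of even codimension with $T_pN=(T_pM)^T$, and
  $\chi(M)=\sum_N\chi(N)$.
\item (Berger \cite{berger}) If in addition $M$ has even dimension and
  positive sectional curvature, then $M^T$ is nonempty.
\item (Bochner \cite{bochner}) On a compact oriented manifold with nonnegative
  Ricci curvature every harmonic $1$-form is parallel.
\end{itemize}

\begin{thm}[P\"uttmann, Searle]
\label{thm:main}
  Suppose that a compact Lie group $G$ acts isometrically, with cohomogeneity
  $k$ and principal isotropy group $H$, on a compact Riemannian manifold $M$
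  of even dimension, and that
  \begin{gather*}
    k-(\rank G-\rank H)\le 5.
  \end{gather*}
  If the sectional curvature of $M$ is nonnegative, then $\chi(M)\ge0$.
  If it is positive, then $\chi(M)>0$.
\end{thm}

\begin{proof}
  Consider first any compact Lie group $K$, with maximal torus $S$, that acts
  isometrically on a complete Riemannian manifold $X$. Let $K_x$ be the
  isotropy group and $\nu_x$ the normal space of the orbit at $x$, and put
  \begin{gather*}
    m(K,X)=\min_{x\in X}\,(\dim\nu_x+\rank K_x).
  \end{gather*}
  We make two observations:
  \begin{align}
    m(K_x,\nu_x)&\le m(K,X) &&\text{for all $x\in X$,}\label{eq:min}\\
    (\nu_x)^S&=(T_xX)^S &&\text{for all $x\in X^S$.}\label{eq:normal}
  \end{align}
  For \eqref{eq:min}, join $x$ by a shortest geodesic to an orbit on which the
  minimum is attained. This geodesic realizes the distance between the two
  orbits, so it ends at $y=\exp_x v$ with $v\in\nu_x$. The isotropy group
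  $L\subset K_x$ of $v$ fixes $y$. Hence $\rank L\le\rank K_y$, and the
  codimension of $K_x\cdot v$ in $\nu_x$ is
  $\dim X-\dim K+\dim L\le\dim\nu_y$. For \eqref{eq:normal}, note that the
  tangent space of the orbit is a quotient of the $S$-module
  $\mathfrak k/\mathfrak s$, which has no trivial summand because $S$ is a
  maximal torus.

  We claim that every orthogonal representation $V$ of every such $K$
  satisfies
  \begin{gather}
  \label{eq:linear}
    \rank K+\dim V^S\le m(K,V).
  \end{gather}
  For $V=0$ the two sides agree, and we induct on $\dim V$. Choose $u\ne0$ in
  $V^S$ if possible, and otherwise in an $S$-invariant $2$-plane. The orbit of
  $u$ lies in a sphere about the origin, so $\nu_u=\R u\oplus W$ as a
  $K_u$-module. The summand $\R u$ is trivial, and therefore
  \begin{gather*}
    m(K_u,W)=m(K_u,\nu_u)-1\le m(K,V)-1
  \end{gather*}
  by \eqref{eq:min}. It thus suffices to check that the left side of
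  \eqref{eq:linear} drops by at most one when $(K,V)$ is replaced by
  $(K_u,W)$. If $u\in V^S$, then $S$ is a maximal torus of $K_u$ and
  $V^S=\R u\oplus W^S$ by \eqref{eq:normal}. Otherwise $V^S=0$ and $S\cdot u$
  is a circle, whence $\rank K_u\ge\rank K-1$. This proves \eqref{eq:linear}.

  Now let $T$ be a maximal torus of $G$, let $N$ be a component of $M^T$, and
  let $p\in N$. Applying \eqref{eq:normal}, \eqref{eq:linear}, and
  \eqref{eq:min} in turn, we obtain Bredon's inequality:
  \begin{align*}
    \rank G+\dim N&=\rank G_p+\dim(\nu_p)^T\\
    &\le m(G_p,\nu_p)\le m(G,M)\le k+\rank H.
  \end{align*}
  Thus $N$, being even-dimensional, is a point or has dimension $2$ or $4$.
  It is totally geodesic and inherits the curvature condition. To find the
  sign of $\chi(N)$ we may pass to a double cover and assume that $N$ is
  oriented. If $b_1(N)=0$, all odd Betti numbers vanish by Poincar\'e duality,
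  and $\chi(N)>0$. If $b_1(N)>0$, Bochner's theorem gives a nonzero parallel
  vector field on $N$. Then $\chi(N)=0$, and the curvature is not positive,
  since it vanishes on the planes containing this field.

  Hence all terms of $\chi(M)=\sum_N\chi(N)$ are nonnegative. In positive
  curvature they are positive, and by Berger's theorem there is at least one.
\end{proof}

The second result of \cite{ps}, found independently by Rong \cite{rong},
concerns torus actions in positive curvature. It is proved in \cite{ps} by
induction on the rank, using a classification theorem of Grove and Searle
\cite{gs} and the fixed point theory of circle actions on spheres and complex
projective spaces. All of this can be replaced by a count of weights if one
quotes Wilking's later connectedness lemma \cite[Theorem~2.1]{wilking}: the
inclusion of a compact embedded totally geodesic submanifold of codimension
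$c$ into a compact positively curved $n$-manifold is $(n-2c+1)$-connected.
The duality argument below is the simplest case of his periodicity lemma
\cite[Lemma~2.2]{wilking}, and the choice of a subtorus from the weights at
one fixed point is in the spirit of \cite{kww}.

\begin{thm}[P\"uttmann, Searle; Rong]
\label{thm:torus}
  Suppose that a torus $T$ of dimension $l$ acts isometrically and almost
  effectively on a compact manifold $M$ of positive sectional curvature and
  dimension $4l+2$ or $4l+4$. Then $\chi(M)>0$, and $\chi(N)>0$ for each
  fixed point component $N$ of each circle in $T$.
\end{thm}

\begin{proof}
  By the theorems of Kobayashi and Berger, applied to the actions of $T$ on
  $M$ and on $N$, it suffices to show that $\chi(F)>0$ for each component $F$
  of $M^T$. We did this above for $d=\dim F\le4$, so let $d\ge6$.

  The normal space of $F$ at a point $p$ is then a sum of at most $2l-1$
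  invariant planes. Their weights span $\mathfrak t^*$ because the action is
  almost effective. Choose a basis among them. At most $l-1$ weights remain,
  so some weight $\alpha$ in the basis is not proportional to the weight of
  any other plane. Let $P$ be the fixed point component through $p$ of the
  subtorus with Lie algebra $\ker\alpha$. Then $F$ has codimension $2$ in $P$.

  Replace $P$ by its universal cover, which is compact, and $F$ by a component
  of its preimage. This does not change the sign of $\chi(F)$. The inclusion
  $F\to P$ is $(d-1)$-connected, so $F$ is simply connected as well, and
  Poincar\'e duality gives
  \begin{gather*}
    b_{j+2}(P)=b_{d-j}(P)\le b_{d-j}(F)=b_j(F)=b_j(P)
    \qquad\text{for $1\le j\le d-3$.}
  \end{gather*}
  Starting from $b_1(P)=0$ we get $b_j(F)=0$ for all odd $j\le d-3$. Since
  also $b_{d-1}(F)=b_1(F)=0$, it follows that $\chi(F)>0$.
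\end{proof}

For large $l$, Theorem~\ref{thm:torus} has been superseded by much deeper
work. Kennard, Wiemeler, and Wilking \cite{kww} showed that a torus of rank
five suffices in all even dimensions, Nienhaus \cite{nienhaus} lowered the
rank to four, and Nienhaus and Wulle \cite{nw} recently lowered it to three.
These results do not contain Theorem~\ref{thm:main}, which allows nonnegative
curvature and groups of any rank. Finally, Guo, Fang, and Lu \cite{gfl} have
announced a positively curved metric on $S^3\times S^3$. If it is confirmed,
the action of the trivial group shows that the constant $5$ in
Theorem~\ref{thm:main} cannot be raised to $6$.

\end{document}
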